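\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\LARGE TOP FORMS AND THE HEISENBERG ACTION\\[4pt] ON FERMIONIC $q$-FOCK SPACE}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We give short proofs of Majid's mode decomposition of the fermionic exchange algebra of a Hecke R-matrix and of the Kashiwara--Miwa--Stern relation $[b_k,b_{-k}]=k\frac{1-q^{-2nk}}{1-q^{-2k}}$ on its Fock space. The relation is obtained for all $k$ at once, and for every Hecke R-matrix with a top form of degree $n$, by applying the Leibniz rule to one factorisation of the vacuum. No correlation functions, ribbon tableaux or representation theory are needed.
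\end{quote}

\section{Introduction}

This note concerns the level 1 fermionic Fock space of $U_q(\widehat{sl}_n)$ \cite{Hay,MM,Ste}. Kashiwara, Miwa and Stern \cite{KMS} found that its shift operators $b_k$, $k\ne0$, obey
\begin{equation}\label{heis}
[b_k,b_l]=0\quad(k+l\neq0),\qquad [b_k,b_{-k}]=k\,\frac{1-q^{-2nk}}{1-q^{-2k}}\quad(k\ge1).
\end{equation}
The hard part is the value of the constant. They determine it by decomposing the Fock space under the quantum group, factorising the wedging operator and using two-point functions of $q$-vertex operators; see also \cite{KMPY}. Majid \cite{Maj} presented the underlying algebra, for any Hecke R-matrix, in terms of infinitely many fermionic quantum planes. From this he obtained the constant for $k=1,2$ by explicit reordering with braided integer matrices.

Later proofs go through the ribbon functions of Lascoux, Leclerc and Thibon \cite{LLT}, for which (\ref{heis}) becomes a Cauchy identity. The most elementary that we know is Lam's \cite{Lam}. It first shows that the operators adding horizontal ribbon strips commute. It then commutes them past their adjoints, using van Leeuwen's analysis of ribbon spins, and converts the outcome to power sums. The identification of these with the $b_k$ comes from \cite{LLT}. The Cauchy identity also has a bijective proof \cite{vL} and a proof by a coloured vertex model \cite{CGKM}. These arguments are tied to the standard R-matrix; Drinfeld twists of it are treated in \cite{BBBG}.

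Here we derive (\ref{heis}) directly from the quadratic relations, in the setting of \cite{Maj}. Let $R$ be a solution of the Yang--Baxter equations with $(PR-q)(PR+q^{-1})=0$, where $P$ is the flip. We work over a field of characteristic zero with $q^2\neq0,1$, and put
\begin{equation}\label{hecke}
t=q^{-2},\quad T=-q^{-1}PR,\qquad\text{so that}\quad (T-t)(T+1)=0,\quad tT^{-1}=T+1-t.
\end{equation}
The fermionic quantum plane $\Lambda(R)$ is generated by the components of a vector $\theta$, with $\theta\theta T=t\,\theta\theta$. The exchange algebra $A=\Lambda(R(z))$ belongs to the Baxterisation $R(z)=(R-zR_{21}^{-1})/(q-zq^{-1})$. Its relation is $\theta(z)\theta(w)=-\theta(w)\theta(z)PR(z/w)$ with the denominator cleared, that is,
\[
(w-tz)\,\theta(z)\theta(w)=\theta(w)\theta(z)\,(wT-tzT^{-1}).
\]
Thus, writing $\theta(z)=\sum_{i\in\Z}\theta^iz^i$, the algebra $A$ is generated by the components of the modes $\theta^i$ subject to
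\begin{equation}\label{mode}
\theta^i\theta^j-t\,\theta^{i-1}\theta^{j+1}=\theta^j\theta^i\,T-t\,\theta^{j+1}\theta^{i-1}\,T^{-1}\qquad(i,j\in\Z).
\end{equation}

In Section 2 we observe that (\ref{mode}) is itself a recursion with a scalar coefficient, whose solution is the decomposition theorem of \cite{Maj}. In Section 3 we prove (\ref{heis}). The idea is to write the vacuum as a top form $\omega^0$ times a vector on which raising a mode amounts to multiplication by a parameter $u$. Each factor of $\omega^0$ multiplies the parameter by $t$, so $b_k$ acts on $\omega^0$ as the $k$th power sum of $u,tu,\dots,t^{n-1}u$. Section 4 comments on the hypotheses.

Our notation follows \cite{Maj}. A product $\theta\psi$ of vectors is the row vector with entries $\theta_a\psi_b$, on which matrices act from the right, and
\[
\{\theta,\psi\}_R=\theta\psi-\psi\theta\,T,\qquad [n;x]=1+x+\cdots+x^{n-1}.
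\]
A \emph{monomial} is a product $\theta^{i_1}_{a_1}\cdots\theta^{i_r}_{a_r}$. Its \emph{length} is $r$, its \emph{modes} are $i_1,\dots,i_r$, and its \emph{weight} is $i_1+\cdots+i_r$.

\section{Modes of the exchange algebra}

We begin with \cite[Theorem 2.1]{Maj}. We include the converse statement that the listed relations imply (\ref{mode}).

\begin{theorem}\label{dec}
Each mode $\theta^i$ generates a copy of $\Lambda(R)$ in $A$. A complete set of relations for $A$ is
\begin{equation}\label{near}
\theta^i\theta^i\,T=t\,\theta^i\theta^i,\qquad \{\theta^i,\theta^{i-1}\}_R=0,
\end{equation}
together with, for $i-j\ge2$,
\begin{equation}\label{far}
\{\theta^i,\theta^j\}_R=(t-1)\Bigl(\sum_{1\le s<\frac{i-j}2}t^{s-1}\,\theta^{j+s}\theta^{i-s}(1+T)+t^{\frac{i-j}2-1}\,\theta^{\frac{i+j}2}\theta^{\frac{i+j}2}\Bigr),
\end{equation}
where the final term is omitted for odd $i-j$.
\end{theorem}

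\begin{proof}
Put $X_{i,j}=\{\theta^i,\theta^j\}_R$. Multiplying (\ref{mode}) by $T$, or else substituting $tT^{-1}=T+1-t$ in it, we get two equivalent forms of that relation:
\begin{align}
X_{i,j}\,T&=-tX_{j+1,i-1},\label{sym}\\
X_{i,j}&=tX_{i-1,j+1}+(t-1)\,\theta^{j+1}\theta^{i-1}(1+T).\label{rec}
\end{align}
Equation (\ref{sym}) gives $X_{i,i-1}(T+t)=0$ and, used twice, $X_{i,i}(T^2-t^2)=0$. Here $X_{i,i}=\theta^i\theta^i(1-T)$, and both $T+t$ and $1-T$ are invertible by (\ref{hecke}). This proves (\ref{near}). Given (\ref{near}), the recursion (\ref{rec}) for $i-j\ge2$ starts from $X_{m+1,m}=0$ and $X_{m+1,m-1}=(t-1)\theta^m\theta^m$, and (\ref{far}) is its solution.

Conversely, (\ref{near}) and (\ref{far}) therefore give (\ref{sym}) for $i>j$. For $i-j\geq2$ they also give $X_{i,j}T=tX_{i,j}$, since $(1+T)T=t(1+T)$. Hence $X_{j+1,i-1}=-X_{i,j}$, so (\ref{sym}) holds for the pair $(j+1,i-1)$ too. All remaining pairs are of this form.

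Finally, let $\theta^j$ act on the degree $m$ part of $\Lambda(R)$ as left multiplication by $t^{mj}\theta$. Both sides of (\ref{mode}) act as zero, so this is an action of $A$. For $f\in\Lambda(R)$ of degree $m$ we have $f(\theta^j)\cdot1=t^{jm(m-1)/2}f$, so $f\mapsto f(\theta^j)$ is injective.
\end{proof}

The preprint \cite{Maj} prints $(1+q^{-2})^{s-1}$ where (\ref{far}) has $t^{s-1}=q^{-2(s-1)}$. This is a misprint, since the induction given there also yields (\ref{far}). The two expressions agree for $i-j\le4$, so the calculations in that paper are unaffected.

\section{Derivation of the Heisenberg relations}

As in \cite{Maj}, the vacuum is built from a top form. We assume that $\Lambda(R)$ vanishes in degree $n+1$, fix a nonzero element of degree $n\geq1$, and write $\omega^j$ for its copy in mode $j$. In the $sl_n$ case $\omega^j=\theta^j_1\cdots\theta^j_n$. All that we need from (\ref{far}) is an exclusion principle.

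\begin{lemma}\label{excl}
A monomial with all its modes in an interval $[a,c]$ vanishes if it is longer than $\omega^a\cdots\omega^c$, or if it has the same length but a different weight.
\end{lemma}

\begin{proof}
For $i>j$, Theorem \ref{dec} rewrites $\theta^i\theta^j$ using pairs of the same weight, with modes in $[j,i]$ and with first mode less than $i$. This lowers the sequence of modes lexicographically within a finite set. So we may suppose that the modes are weakly increasing. If such a monomial is nonzero, each mode occurs at most $n$ times, and both claims follow.
\end{proof}

The Fock space $\F$ is the left $A$-module of vectors $x\Omega_L$, where $x\in A$, $L\in\Z$ and $\Omega_L=\omega^L\omega^{L+1}\cdots$. Precisely, it is the direct limit in which $x\Omega_L=x'\Omega_{L'}$ means that $x\omega^L\cdots\omega^{M}=x'\omega^{L'}\cdots\omega^{M}$ for large $M$. These are the vectors near to the vacuum $\Omega_0$ considered in \cite{Maj}. For the $sl_n$ R-matrix they are the semi-infinite wedges of \cite{KMS}, of all charges, with $q$ inverted.

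For $k\ne0$, the rule $b_k(\theta^j)=\theta^{j+k}$ defines a derivation of $A$, because it sends the relation (\ref{mode}) for $(i,j)$ to the sum of those for $(i+k,j)$ and $(i,j+k)$. These derivations commute on generators, hence on $A$. On $\F$ we set
\begin{equation}\label{def}
b_k(x\Omega_L)=b_k(x\omega^L\cdots\omega^{M-1})\,\Omega_M,\qquad M\ge L+|k|.
\end{equation}
Increasing $M$ by one adds a term containing the factor $\omega^{M-|k|}\cdots b_k(\omega^M)\cdots\omega^{M+|k|}$, which is zero by Lemma \ref{excl}. So $b_k$ is well defined, and $b_k(xv)=b_k(x)v+x\,b_kv$ for $x\in A$, $v\in\F$.

The easy half of (\ref{heis}) now follows along the lines of \cite[Section 2.1]{KMS}.

\begin{propos}\label{easy}
{\rm(i)} $\theta^j\Omega_L=0$ for $j\ge L$, and $b_k\Omega_L=0$ for $k\ge1$.

{\rm(ii)} If $\sum k_i\neq0$ and $L-a\ge\sum|k_i|$, then $\omega^a\cdots\omega^{L-1}\,b_{k_1}\cdots b_{k_r}\Omega_L=0$.

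{\rm(iii)} The operator $[b_k,b_l]$ commutes with the action of $A$, and is zero if $k+l\ne0$.
\end{propos}

\begin{proof}
(i) By Lemma \ref{excl}, $\theta^j\omega^L\cdots\omega^j=0$ and $b_k(\omega^j)\omega^{j+1}\cdots\omega^{j+k}=0$.

(ii) By (\ref{def}), the vector is a combination of terms $y\Omega_M$, where the monomial $y$ has modes at least $a$, has the length of $\omega^a\cdots\omega^{M-1}$, and differs from it in weight by $\sum k_i$. By appending top forms to $y$ we can make $M$ exceed all its modes. Then $y=0$ by Lemma \ref{excl}.

(iii) The first claim holds because $b_k$ and $b_l$ commute on $A$. Hence $[b_k,b_l]\,x\Omega_a=x\,\omega^a\cdots\omega^{L-1}[b_k,b_l]\Omega_L$, and (ii) applies for large $L$ if $k+l\ne0$.
\end{proof}

We turn to the constant. Let $u$ be a formal variable and put
\[
E=\exp\Bigl(-\sum_{l\ge1}\frac{u^l}{l}\,b_{-l}\Bigr),
\]
acting on $A[[u]]$ and on $\F[[u]]$. As the exponential of a derivation, $E$ respects products and the action on $\F[[u]]$. On the span of the generators $b_{-l}=(b_{-1})^l$, so
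\[
E(\theta^j)=\theta^j-u\,\theta^{j-1}.
\]
This operator is well known. Its coefficients are, up to sign, the vertical ribbon strip operators of \cite{LLT}. On the undeformed wedge space, Gatto and Salehyan \cite{GS} use the multiplicativity of such operators to compute their commutation rules. We use $E$ to factorise the vacuum.

Let us say that $v\in\F[[u]]$ has \emph{ratio} $c$ if $\theta^{j+1}v=c\,\theta^jv$ for all $j\ge0$. Here $c$ will be a scalar multiple of $u$.

\begin{lemma}\label{fact}
The vector $E\Omega_1$ has ratio $u$, and $\omega^0E\Omega_1=\Omega_0$.
\end{lemma}

\begin{proof}
For the first claim, apply $E$ to $\theta^{j+1}\Omega_1=0$.

For the second, each monomial in $E(\omega^L)-\omega^L$ has modes in $\{L-1,L\}$ and contains a $\theta^{L-1}$. The leftmost of these moves to the front by $\theta^L\theta^{L-1}=\theta^{L-1}\theta^LT$, and $\omega^{L-1}\theta^{L-1}=0$. Thus $\omega^{L-1}E(\omega^L)=\omega^{L-1}\omega^L$, and by iteration
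\[
\omega^0E\Omega_1=\omega^0\cdots\omega^{L-1}E\Omega_L\qquad(L\ge1).
\]
For $k\geq1$, the coefficient of $u^k$ on the right vanishes when $L\ge k$, by Proposition \ref{easy}(ii). The constant term is $\Omega_0$.
\end{proof}

\begin{lemma}\label{string}
If $v$ has ratio $c$, then each $\theta^0_av$ has ratio $tc$. Hence
\[
b_k(\omega^0)\,v=c^k\,[n;t^k]\,\omega^0v\qquad(k\ge1).
\]
\end{lemma}

\begin{proof}
Apply (\ref{mode}), with $j=0$ and $i\ge1$, to $v$. Using the ratio of $v$ and then (\ref{near}), we get
\[
(\theta^i-tc\,\theta^{i-1})\theta^0v
=c^{i-1}\bigl(c\,\theta^0\theta^0T-t\,\theta^1\theta^0T^{-1}\bigr)v
=tc^{i-1}\,\theta^0(c\,\theta^0-\theta^1)v=0,
\]
which is the first claim. Now expand $b_k(\theta^0_{a_1}\cdots\theta^0_{a_n})v$ by the Leibniz rule. In the term where $\theta^k$ has $m$ factors $\theta^0$ to its right, it acts on a vector of ratio $t^mc$, so it can be replaced by $(t^mc)^k\theta^0$. Sum over $m=0,\dots,n-1$.
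\end{proof}

\begin{theorem}\label{main}
The relations {\rm(\ref{heis})} hold on all of $\F$. That is, $[b_k,b_l]=0$ for $k+l\neq0$, and $[b_k,b_{-k}]=k\,[n;q^{-2k}]$ for every $k\ge1$.
\end{theorem}

\begin{proof}
The first relation is in Proposition \ref{easy}(iii). For the second, apply $b_k$ to $\Omega_0=\omega^0E\Omega_1$. Since $b_k\Omega_0=0$, Lemmas \ref{fact} and \ref{string} give
\[
0=u^k\,[n;t^k]\,\Omega_0+\omega^0\,b_kE\Omega_1.
\]
The coefficient of $u^k$ in $E$ is $-b_{-k}/k$ plus a polynomial in the $b_{-l}$ with $0<l<k$. The polynomial contributes nothing, because $b_k$ commutes with it and kills $\Omega_1$. Taking the coefficient of $u^k$ therefore gives
\[
k\,[n;t^k]\,\Omega_0=\omega^0\,b_kb_{-k}\Omega_1=\omega^0\,[b_k,b_{-k}]\,\Omega_1=[b_k,b_{-k}]\,\Omega_0.
\]
Translating all modes by $L$ gives the same identity for $\Omega_L$. Since $[b_k,b_{-k}]$ commutes with $A$, it holds for every $x\Omega_L$.
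\end{proof}

The cases $k=1,2$, evaluated on $\Omega_0$, are the commutators computed in Propositions 3.2 and 3.4 of \cite{Maj}.

\section{Concluding remarks}

The proof accounts separately for the two factors in the constant. The factor $k$ comes from the series for $\log(1-ub_{-1})$. The factor $[n;q^{-2k}]$ comes from the progression $u,q^{-2}u,\dots,q^{-2(n-1)}u$, which is the string of spectral parameters familiar from fusion of R-matrices \cite{Jim} and from the quantum determinant. The vector $b_{-k}\Omega_0$ is never put in normal order. This is why the descendant terms in (\ref{far}), which \cite{Maj} has to follow individually for $k=2$, enter only through Lemma \ref{excl}.

We have used only the quadratic relation (\ref{hecke}) and the vanishing of $\Lambda(R)$ above degree $n$. In particular $n$ need not be the number of components of $\theta$, and $q$ may be a root of unity, with the fraction in (\ref{heis}) read as $[n;q^{-2k}]$. For $q^2=1$ the matrix $R(z)$ is constant and the exchange relations are $\theta^i\theta^j=\theta^j\theta^iT$. These imply (\ref{mode}), (\ref{near}) and (\ref{far}), and Section 3 applies unchanged.

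Neither the Yang--Baxter equations nor a basis of $\F$ was needed. For the $sl_n$ R-matrix and generic $q$, a basis of ordered wedges is given in \cite{KMS}; like \cite{Maj}, we do not discuss bases for other $R$. Outside the Hecke case, the analogue of the exclusion principle may hold only $q$-adically \cite{KMPY}. It would be interesting to know whether the vacuum has a similar factorisation there.

\end{document}
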